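\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large Two-Dimensional Spectral Meromorphic Operators}
\vspace{0.2cm}
\centerline{\Large and the Painlev\'e Property of Nonlinear Systems}

\vspace{1cm}

Consider two differential operators with $N\times N$ matrix coefficients depending on three complex variables $x,y,t$:
\begin{equation}\label{LM}
L=\partial_y-a\partial_x-V,\qquad
M=\partial_t-b\partial_x^m-\sum_{i=1}^m B_i\partial_x^{m-i},\qquad m\geq 2 .
\end{equation}
Here $a=\diag(\alpha_1,\dots,\alpha_N)$ and $b=\diag(\beta_1,\dots,\beta_N)$ are constant, the $\alpha_\mu$ are distinct, the $\beta_\mu$ are nonzero, and $V,B_1$ have zero diagonal. The equation $[L,M]=0$ is a nonlinear system of Zakharov--Shabat type \cite{ZS}. A {\bf solution} is a collection $V,B_1,\dots,B_m$ satisfying it. The Davey--Stewartson and Novikov--Veselov equations are the basic examples. We determine how far the solutions continue analytically and what singularities appear on the way. No boundary, reality or smallness conditions are imposed.

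Put $D_\mu=\partial_y-\alpha_\mu\partial_x$, $s_\mu=x+\alpha_\mu y$ and
$$
\omega_{\mu\nu}(p,q)=\frac{\beta_\mu(q-\alpha_\nu p)^m-\beta_\nu(q-\alpha_\mu p)^m}{(\alpha_\mu-\alpha_\nu)^m},\qquad
\Pi=\prod_\mu(q-\alpha_\mu p)\prod_{\mu<\nu}\omega_{\mu\nu}.
$$
A nonzero linear form $\ell=px+qy$ and the complex lines $\ell=\mathrm{const}$ are called {\bf characteristic} if $\Pi(p,q)=0$. There are finitely many such forms up to a factor. The {\bf Characteristic Hull} of a convex domain $G\subset\C^2$ is the convex domain
$$
\widehat G=\{P\in\C^2:\ \ell(P)\in\ell(G)\ \text{for every characteristic }\ell\}.
$$

A solution {\bf over} a set $G\subset\C^2$ is a solution defined in some neighborhood of $G\times\{t=0\}$ in $\C^3$. The {\bf polar set} of a meromorphic solution over $G$ consists of the points $P\in G$ such that the solution is not holomorphic at $(P,0)$. Suppose that near $P$ this set is a smooth curve $h(x,y)=0$, $dh\neq0$. We say that $L$ is {\bf s-meromorphic} at $P$ if, for $t=0$, every solution of $L\psi=0$ holomorphic in the half $\re h>0$ of a neighborhood of $P$ continues meromorphically to $P$. The arbitrary functions in the general solution play the role of the spectral parameter here. The adjoint equation, for a row vector, is $\psi^*_y=\psi^*_xa-\psi^*V$. The 1-form $\psi^*(dx+a\,dy)\psi$ is closed.

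\begin{lem}\label{first}
(a) The class of systems (\ref{LM}) and their characteristic lines are preserved by every linear change of $x,y$ for which the new field $\partial_{x'}$ is not parallel to any $D_\mu$. The old and new coefficients are differential polynomials in each other.

(b) For every characteristic form $\ell$ and every holomorphic function $f$ of one variable there is a solution, holomorphic wherever $f(\ell)$ is, which has $f(\ell)$ among its matrix entries.
\end{lem}

Proof. (a) The commutator $[L,M]$ is an operator in $\partial_x$ alone, and a local solution of $L\psi=0$ can have any jet in $x$. So $[L,M]=0$ holds exactly when $M$ preserves the kernel of $L$. Let $\partial_{x'}=\lambda\partial_x+\lambda'\partial_y$ and $c=(\lambda+\lambda'a)^{-1}$. A constant multiple of $cL$ has the required form in the new variables. On its kernel $\partial_x\psi=(c\,\partial_{x'}-\lambda'cV)\psi$. Substituting this in $M$ gives an operator of the required form with $\beta'_\mu=c_\mu^m\beta_\mu$. Since $D'_\mu=\mathrm{const}\cdot c_\mu D_\mu$, each factor of $\Pi$ changes by a nonzero constant.

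(b) Let $e_{\mu\nu}$ be the matrix units. If $\ell$ is proportional to $s_\mu$, take $B_m=f(\ell)e_{\mu\mu}$ and let the other coefficients vanish. Otherwise $\omega_{\mu\nu}$ vanishes on $\ell$ for some $\mu\ne\nu$. Divide $\beta_\mu(z+p)^m-\beta_\nu z^m$ by $\alpha_\mu(z+p)-\alpha_\nu z-q$ as polynomials in $z$. The remainder is $\omega_{\mu\nu}$; write the quotient as $\sum_{i=1}^m Q_i(p,q)z^{m-i}$. For $V=u\,e_{\mu\nu}$, $B_i=(Q_i(\partial_x,\partial_y)u)\,e_{\mu\nu}$ the equation $[L,M]=0$ becomes $u_t=\omega_{\mu\nu}(\partial_x,\partial_y)u$. It is satisfied by $u=f(\ell)$. \qed

\medskip
Thus arbitrary singularities occur along characteristic lines. The {\bf Painlev\'e Property} is the assertion that along non-characteristic surfaces only poles occur. It is expected of integrable systems since the works of Ablowitz, Ramani and Segur \cite{ARS} and of Weiss, Tabor and Carnevale \cite{WTC}. We use the formulation of Ward \cite{W}, who treated the self-dual Yang--Mills equations. The usual test with Laurent series checks only necessary conditions (see \cite{KJH}). For soliton equations of parabolic type in {\it one} space dimension Domrin \cite{D1,D2} proved that every local holomorphic solution is globally meromorphic in the space variable; see also \cite{Sh}. In two space dimensions that statement is false by Lemma \ref{first}, and we know of no earlier proof of the Painlev\'e property for the Davey--Stewartson or Novikov--Veselov equation. For {\it linear} equations, continuation up to the characteristics is due to Kiselman \cite{Ki}, Zerner \cite{Z} and Bony and Schapira \cite{BS}.

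Ordinary s-meromorphic operators were introduced by Grinevich and Novikov \cite{GN}. They showed that for algebraic operators the products of eigenfunctions and dual eigenfunctions have no residues, and built an indefinite inner product on this fact. They also posed the problem of comparing s-meromorphic singularities with algebraic ones. In their example with two variables, the algebro-geometric form of the singularities is a hypothesis. Two-dimensional Dirac operators with poles on contours were studied in \cite{GRN}. For the operators (\ref{LM}) we show that the nonlinear system itself forces singularities of this kind.

\begin{thm}
I. Let $G\subset\C^2$ be a convex domain. Every holomorphic solution over $G$ continues to a meromorphic solution over $\widehat G$. The same holds for every meromorphic solution over $G$ whose polar set contains no open piece of a characteristic line. The domain $\widehat G$ cannot be enlarged: for each of its boundary points some solution holomorphic in $\widehat G\times\C$ has no meromorphic continuation to that point.

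II. The system $[L,M]=0$ has the Painlev\'e property. Namely, let $S$ be a complex surface $h(x,y,t)=0$ with $\Pi(h_x,h_y)\neq0$ at a point of $S$. Every solution, possibly multivalued, which is holomorphic on the complement of $S$ near this point is single-valued and meromorphic near this point.

III. Let $P$ be a smooth point of the polar curve of a meromorphic solution, with non-characteristic tangent. Then $L$ and its adjoint are s-meromorphic at $P$. Every form $\psi^*(dx+a\,dy)\psi$ is the differential of a meromorphic function near $P$, so it has no residue. Moreover, $V|_{t=0}=U/\tau$ near $P$, where $U,\tau$ are uniform limits of polynomials $U_n,\tau_n$ such that $\partial_y-a\partial_x-U_n/\tau_n$ commutes with a rank one commutative ring of ordinary differential operators.
\end{thm}

Part I applies at every moment of time. So a solution holomorphic in $G\times T$, where $T\subset\C$ is a domain, is meromorphic in $\widehat G\times T$.

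The main step of the proof is Lemma \ref{main}: a solution given over a non-characteristic disc of radius $r$ continues to a ball of radius $cr$, where $c$ depends neither on the size of the solution nor on the number of its poles in the disc. This independence allows us to repeat the step after poles have appeared. The plan of estimating a divergent wave function and then solving a Fredholm problem is that of \cite{D1}. The uniform constant and the passage through the poles are the new points.

\medskip
{\bf Dressing Operators}. Write $\partial=\partial_x$, $L_0=\partial_y-a\partial$, $M_0=\partial_t-b\partial^m$. A dressing operator is a formal pseudodifferential operator $W=1+\sum_{k\geq1}w_k\partial^{-k}$ with $LW=WL_0$ and $MW=WM_0$. The first of these equations means
\begin{equation}\label{dress}
[a,w_{k+1}]=\partial_yw_k-a\,\partial_xw_k-Vw_k,\qquad w_0=1 .
\end{equation}
The solution is a differential polynomial in the $w_k$, because $V=[w_1,a]$ and $\partial_t-M=(Wb\partial^mW^{-1})_+$. Here $+$ denotes the differential part. Let $\mathcal T$ be the group of operators $1+\sum_{k\geq 1} c_k\partial^{-k}$ commuting with $L_0,M_0$ whose coefficients are all holomorphic in $\C^2\times\{|t|<\varepsilon\}$ for some $\varepsilon>0$.

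\begin{lem}\label{formal}
Let a solution be holomorphic in the product of a ball with center $P$ and a disc $|t|<\varepsilon$. Then it has a dressing operator, holomorphic in this product, such that the diagonal of $w_k(P,t)$ vanishes for all $k\geq1$. Any two dressing operators holomorphic in such a product differ by a right factor from $\mathcal T$.
\end{lem}

Proof. Let $P=0$. The off-diagonal part of (\ref{dress}) gives the off-diagonal part of $w_{k+1}$. The diagonal part reads $D_\mu(w_k)_{\mu\mu}=(Vw_k)_{\mu\mu}$. Its right side involves only off-diagonal entries, so it is solved in the ball by a quadrature. We obtain $W_1$ with $LW_1=W_1L_0$.

Write $W_1^{-1}MW_1=M_0-X$. Then $X$ commutes with $L_0$. Any such operator is diagonal, as one sees from the leading coefficient of an off-diagonal entry, and the coefficients of its $\mu$-th entry depend on $s_\mu,t$ only. The coefficient of $\partial^{m-1}$ in $X$ is $B_1+[b,w_1]$, which has zero diagonal. So $X$ has order at most $m-2$.

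Now solve $(M_0-X)Y=YM_0$ for an operator $Y=1+\sum c_k\partial^{-k}$ commuting with $L_0$. Since $m\geq2$, the $\mu$-th entry of this equation expresses $m\beta_\mu\,\partial c_k/\partial s_\mu$ through $c_1,\dots,c_{k-1}$. The values of $c_k$ at $s_\mu=0$ are free, and we use them to normalize $W=W_1Y$. The ratio of two dressing operators satisfies the same recursion with $X=0$. Hence its coefficients are polynomials in the $s_\mu$, holomorphic for $|t|<\varepsilon$. \qed

\medskip
Define matrix functions $F_{ji}$, $i,j\geq0$, by
$$
E_j=(\partial^jW^{-1})_+W=\partial^j+\sum_{i\geq0}F_{ji}\partial^{-i-1};\qquad F_{0i}=w_{i+1}.
$$
These are Sato's affine coordinates \cite{S}. They are the formal counterpart of the Cauchy kernel of \cite{GO} used in \cite{GN}. Let $\mathcal D$ be the ring of matrix differential operators in $\partial$. An element of $\mathcal DW$ is determined by its differential part. The set $\mathcal DW$ is preserved by $X\mapsto\partial\circ X$, and also by $X\mapsto X_y+Xa\partial$, since $W_y+Wa\partial=(a\partial+V)W$. Comparing differential parts, we get $\partial\circ E_j=E_{j+1}+F_{j0}E_0$ and $(E_j)_y+E_ja\partial=aE_{j+1}+F_{j0}aE_0$. In terms of coefficients,
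\begin{align}
\partial_xF_{ji}&=F_{j+1,i}-F_{j,i+1}+F_{j0}F_{0i},\label{Fx}\\
\partial_yF_{ji}&=aF_{j+1,i}-F_{j,i+1}a+F_{j0}aF_{0i}.\label{Fy}
\end{align}

We call a meromorphic solution {\bf admissible} at $P$ if in some neighborhood of $(P,0)$ there are a meromorphic dressing operator and a scalar holomorphic function $\sigma$, not identically zero for $t=0$, such that {\it all} products $\sigma F_{ji}$ are holomorphic. We call $\sigma$ a {\bf denominator}. A holomorphic solution is admissible with $\sigma=1$.

A denominator for $W$ also serves for $WY$ with $Y\in\mathcal T$. Indeed, if $(\partial^jY^{-1})_+=\sum_i c_{ji}\partial^i$, then $E_j$ is replaced by $\sum_ic_{ji}E_iY$, and both $c_{ji}$ and $Y$ are holomorphic. The shears $(x,y)\mapsto(x+\kappa y,y)$ do not change $\partial_x$, $W$ or $F_{ji}$, so they preserve admissibility.

\medskip
{\bf Continuation from a Disc with Poles}.

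\begin{lem}\label{main}
Let the form $x$ be non-characteristic. There is $c>0$, depending only on $a,b,m$, with the following property. Suppose that a meromorphic solution over the disc $\Delta=\{x=0,\ |y|\leq r\}$ is holomorphic at the origin, and is admissible at each point of $\Delta$ with a denominator not vanishing identically on $\Delta$. Then its germ at the origin continues to a meromorphic solution over the ball of radius $cr$, admissible at every point of this ball.
\end{lem}

Proof. {\it Step 1: one dressing operator for the whole disc.} By Lemma \ref{formal}, applied outside the zeros of the denominators, the local dressing operators at nearby points of $\Delta$ differ by factors from $\mathcal T$. The disc is compact and simply connected. So the dressing operator normalized at the origin continues to a neighborhood of $\Delta\times\{t=0\}$, with the same local denominators.

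The solution has finitely many poles $y_n\neq0$ in $\Delta$. At each of them restrict the denominator to $x=0$ and take its Weierstrass polynomial in $y-y_n$. Let $\sigma(y,t)$ be the product of these polynomials. For small $\varepsilon$, all functions $\sigma F_{ji}|_{x=0}$ are holomorphic near the bidisc $|y|\leq r$, $|t|\leq\varepsilon$. In Steps 2--4 we put $x=0$.

\smallskip
{\it Step 2: a weight with pits at the poles.} Put
$$
\zeta_n=\frac{\bar y_n}{|y_n|}(y-y_n),\qquad
d(y)=r-|y|-2\sum_n\max\bigl(0,\ \rho-|\re\zeta_n|-|\im\zeta_n|\bigr).
$$
Take $\rho$ so small that the squares $S_n=\{|\re\zeta_n|+|\im\zeta_n|\leq\rho\}$ are disjoint and do not contain $0$. The Lipschitz constant of $d$ is less than $4$. On the boundary of $S_n$ we have $d\geq d(y_n)+\rho$, while on the disc $O_n=\{|y-y_n|<\rho/8\}$ we have $d<d(y_n)+\rho/2$.

If $\rho$ is small enough, then at every point $y\neq0$ the function $d$ has one-sided derivative at least $1/3$ along some unit vector. Outside the squares take $-y/|y|$. In $S_n$ take the vector equal to $(-1\pm2i)/\sqrt5$ in the coordinate $\zeta_n$, with the sign of $\im\zeta_n$ (either sign if $\im\zeta_n=0$). Along it $|\re\zeta_n|+|\im\zeta_n|$ increases, and the derivative of $-|y|$ is close to $1/\sqrt5$.

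Set
$$
\delta=d(y)-r|t|/\varepsilon,\qquad \Omega=\{\delta\geq0\},\qquad
\Omega'=\{(y,t)\in\Omega:\ y\notin\textstyle\bigcup O_n\}.
$$
The compact set $\Omega$ lies in our bidisc. We decrease $\varepsilon$ so that near $\Omega'$ the solution and $W$ are holomorphic and $\sigma\neq0$. For $f$ holomorphic near the bidisc put $\|f\|_k=\max_\Omega\delta^k|f|$; for matrices take the maximum over the entries. Norms of this type go back to Nagumo \cite{N}. Clearly $\|f\|_{k+1}\leq r\|f\|_k$. We claim that
\begin{gather}
\|f_y\|_{k+1}\leq4e(k+1)\|f\|_k,\qquad \|f_t\|_{k+1}\leq\frac{er}{\varepsilon}(k+1)\|f\|_k,\label{cauchy}\\
\|f\|_k=\max_{\Omega'}\delta^k|f|\qquad(k\geq1),\label{away}\\
k\|f\|_k\leq3\|f_y\|_{k+1}\qquad\text{if } f(0,t)\equiv0 .\label{ascent}
\end{gather}

For (\ref{cauchy}) apply the Cauchy estimate on the disc of radius $\delta/(4(k+1))$ in $y$, or of radius $\varepsilon\delta/(r(k+1))$ in $t$. On this disc the weight is at least $\delta k/(k+1)$.

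For (\ref{away}), let $y\in O_n$ and $\delta(y,t)>0$. On the boundary of $S_n$ the weight $\delta(\cdot,t)$ is larger than at $y$; in particular $S_n\subset\Delta$. By the maximum principle $|f(\cdot,t)|\geq|f(y,t)|$ at some point of this boundary.

For (\ref{ascent}), let $f\not\equiv0$, $k\geq1$, and take a maximum point of $\delta^k|f|$. There $y\neq0$ and $\delta>0$. The derivative of $k\log\delta+\log|f|$ along the unit vector chosen above is not positive. Hence $k/(3\delta)\leq|f_y|/|f|$ at this point, which gives (\ref{ascent}).

By (\ref{away}), we may estimate a holomorphic function from an equation with meromorphic coefficients as if these coefficients were bounded. Below, $C_0,C_1,\dots$ are constants $\geq1$ depending only on $a,b,m$. The letter $C$ denotes constants $\geq1$ which may depend on the solution and the weight, but not on the indices $i,j,k$.

\smallskip
{\it Step 3: the wave function.} The formal series
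$$
\Psi=\Bigl(\sum_{k\geq0}w_kz^{-k}\Bigr)e^{xz+ayz+btz^m}
$$
satisfies $L\Psi=M\Psi=0$. Since $x$ is non-characteristic, $a$ is invertible and $\gamma=ba^{-m}$ has distinct nonzero diagonal entries. Eliminate the $x$-derivatives from $M\Psi=0$ by means of $\Psi_x=a^{-1}(\partial_y-V)\Psi$, and then put $x=0$. We find that $\sigma\Psi$ is annihilated by $\partial_t-\gamma\partial_y^m$ plus an operator of order less than $m$ in $\partial_y$ with coefficients bounded on $\Omega'$.

Fix $\nu$ and let $f_k$ be the $\nu$-th column of $\sigma w_k$. The coefficient of $z^{m-k}$ in this equation is
\begin{equation}\label{rec}
(\beta_\nu-\alpha_\nu^m\gamma)f_k=
\sum_{j=1}^m\Bigl(\binom mj\alpha_\nu^{m-j}\gamma\,\partial_y^j+H_j\Bigr)f_{k-j}-\partial_tf_{k-m}.
\end{equation}
Here $H_j$ is an operator in $\partial_y$ of order less than $j$, independent of $k$, with coefficients bounded on $\Omega'$. The diagonal matrix on the left has exactly one zero diagonal entry, the $\nu$-th.

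Let $n_k=\|f_k\|_k$ and $k\geq m$. For the components $\mu\neq\nu$, (\ref{cauchy}) and (\ref{away}) give
$$
\|f_{k,\mu}\|_k\leq\sum_{j=1}^m(C_0+C/k)\,k^jn_{k-j}.
$$
The $t$-derivative contributes $Ck\,n_{k-m}$, which is covered because $m\geq2$. Next take the $\nu$-th component of (\ref{rec}) with $k+1$ in place of $k$, and solve it for $\partial_yf_{k,\nu}$. By our normalization $f_{k,\nu}(0,t)=0$, so (\ref{ascent}) applies:
$$
k\|f_{k,\nu}\|_k\leq3\|\partial_yf_{k,\nu}\|_{k+1}\leq Cn_k+\sum_{j=2}^m(C_0+C/k)\,k^jn_{k+1-j}.
$$
Thus every constant depending on the solution comes with a factor $1/k$. For all large $k$ we obtain $n_k\leq2C_0\sum_{j=1}^mk^jn_{k-j}$. By induction, with $C_1=2C_0+1$,
\begin{equation}\label{wk}
\|\sigma w_k\|_k\leq C(C_1k)^k\qquad(k\geq1).
\end{equation}

\smallskip
{\it Step 4: all the coordinates $F_{ji}$.} Write $k=i+j+1$ and $n_{ji}=\|\sigma F_{ji}\|_k$. By (\ref{Fy}),
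$$
a\,\sigma F_{j+1,i}=\Bigl(\partial_y-\frac{\sigma_y}{\sigma}\Bigr)(\sigma F_{ji})
+\sigma F_{j,i+1}a-\frac1\sigma(\sigma F_{j0})a(\sigma F_{0i}).
$$
The left side is holomorphic, so (\ref{cauchy}) and (\ref{away}) give
\begin{equation}\label{nji}
n_{j+1,i}\leq C_2(k+C)n_{ji}+C_2n_{j,i+1}+Cn_{j0}n_{0i}.
\end{equation}
Fix this $C$ and put $\lambda_k=(2C_1(k+k_0))^k$ with $k_0\geq C$. Then $\lambda_k\lambda_l\leq\lambda_{k+l}$ and $(k+C)\lambda_k\leq\lambda_{k+1}$. By (\ref{wk}) we can choose $k_0$ so large that $Cn_{0i}\leq\lambda_{i+1}$ for all $i$. Induction on $j$ in (\ref{nji}) now gives $n_{ji}\leq(2C_2+1)^j\lambda_k$. Since $(k+k_0)^k\leq e^{k_0}k^k$, we have
\begin{equation}\label{Fest}
\|\sigma F_{ji}\|_k\leq C(C_3k)^k,\qquad k=i+j+1 .
\end{equation}

\smallskip
{\it Step 5: the integral equation.} For $y=0$, $|t|<\varepsilon/2$ we have $\delta\geq r/2$. By (\ref{Fest}) the matrix kernel
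$$
K(\xi,\eta)=\sum_{i,j\geq0}F_{ji}(0,0,t)\frac{\xi^j(-\eta)^i}{j!\,i!}
$$
is holomorphic for $|\xi|,|\eta|<r'=r/(4eC_3)$, $|t|<\varepsilon/2$. Treat $s_1,\dots,s_N$ for a moment as independent variables with $|s_\mu|<r'$. Consider the operator
$$
(\mathcal Kf)_\mu(\xi)=\sum_\nu\int_0^{s_\nu}K_{\mu\nu}(\xi,\eta)f_\nu(\eta)\,d\eta,
$$
with integration along segments. Let $\tau=\det(1-\mathcal K)$ and let $R=K+\mathcal KR$ be the resolvent kernel. By Fredholm's series, $\tau$ and $\tau R$ are holomorphic in all their variables, and $\tau=1$ at $s=0$. Differentiating $R=K+\mathcal KR$ with respect to the endpoints gives the classical Bellman--Krein formula
\begin{equation}\label{BK}
dR_{\mu\nu}(\xi,\eta)=\sum_{l}R_{\mu l}(\xi,s_l)R_{l\nu}(s_l,\eta)\,ds_l,\qquad R|_{s=0}=K .
\end{equation}

Now put $s_\mu=x+\alpha_\mu y$. Equations (\ref{Fx}), (\ref{Fy}) say exactly that the formal power series in $x,y,\xi,\eta$
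\begin{equation}\label{gen}
\sum_{i,j\geq0}(F_{ji})_{\mu\nu}(x,y,t)\,\frac{(\xi-s_\mu)^j(s_\nu-\eta)^i}{j!\,i!}
\end{equation}
satisfy (\ref{BK}). The formal solution of (\ref{BK}) is unique, because its terms of any positive degree in $x,y$ are determined by those of lower degree. So (\ref{gen}) equals $R_{\mu\nu}$, and near the origin
$$
(F_{ji})_{\mu\nu}=\partial_\xi^j(-\partial_\eta)^iR_{\mu\nu}\big|_{\xi=s_\mu,\ \eta=s_\nu}.
$$
The function $\tau$ does not depend on $\xi,\eta$. Hence all $\tau F_{ji}$ continue holomorphically to the domain $\max_\mu|x+\alpha_\mu y|<r'$, $|t|<\varepsilon/2$. There $W$ and the solution are meromorphic, and $\tau$ is a denominator. Lemma \ref{main} is proved. \qed

\medskip
{\bf Continuation to the Characteristic Hull}. Call a line {\it special} if it is characteristic or has the form $y=\mathrm{const}$.

\begin{lem}\label{bound}
Let a domain $G\subset\C^2$ have $C^1$ boundary near a boundary point $P$, and let the complex tangent line at $P$ be non-special. Take a meromorphic solution over $G$ whose polar set contains no open piece of a special line. Then it continues meromorphically to $P$ and is admissible there.
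\end{lem}

Proof. After a translation and a shear, $P=0$ and the complex tangent is $x=0$. Near $P$ the domain is given by $\re(e^{-i\theta}x)>o(|x|+|y|)$ for some $\theta$. For small $r$ it contains all the discs
\begin{equation}\label{discs}
x=e^{i\theta}x_0,\quad |y|\leq r,\qquad cr/3<x_0<cr/2,
\end{equation}
and the open segments joining their centers to $P$. If Lemma \ref{main} applies to one of these discs, it gives an admissible solution over a ball containing $P$. This solution agrees with the given one along the segment, and hence in $G$ near $P$. This proves the lemma for holomorphic solutions.

In the general case, let $h=0$ be a local equation of the polar curve at a smooth point with non-special tangent. The holomorphic case, applied to $\re h>0$, shows that the solution is admissible at this point. So it is admissible outside a countable subset of $G$. Countably many denominators serve all admissible points, and each of them vanishes identically on at most countably many lines $x=\mathrm{const}$. The line $y=0$ contains at most countably many poles. Therefore Lemma \ref{main} applies to all but countably many of the discs (\ref{discs}). \qed

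\medskip
Part II of the Theorem follows. Let the given point lie at $t=0$. By Lemma \ref{first}(a) we can choose coordinates in which the tangent to the curve $h(x,y,0)=0$ is non-special. Apply Lemma \ref{bound} to one branch of the solution over $\re h(x,y,0)>0$. This branch is meromorphic in a full neighborhood of the point in $\C^3$, so it does not change when continued around $S$.

For part I we use the convex sweeping argument of the linear theory (see \cite{BS} and \cite[Sections 8.6, 9.4]{H}). Fix a closed ball $B\subset G$ and let $P\in\widehat G$. Choose $P_0\in G$, $P_0\ne P$, such that $P-P_0$ is parallel neither to a field $D_\mu$ nor to a line contained in the polar curve. Only countably many directions are excluded. By Lemma \ref{first}(a) we may assume that $\partial_x$ is parallel to $P-P_0$. Then $y(P)=y(P_0)$, and the polar curve contains no piece of a special line.

Let $\Lambda$ consist of $y$ and one characteristic form for each direction. We have $\ell(P)\in\ell(G)$ for all $\ell\in\Lambda$. Choose a compact convex set $A\subset G$, containing $B$ and $P_0$ in its interior, such that $\ell(P)$ is interior to $\ell(A)$ for all $\ell\in\Lambda$. Let the closed $\varrho$-neighborhood of $A$ lie in $G$. For $0\leq s\leq1$ let $A_s$ be the convex hull of $A$ and $P_s=P_0+s(P-P_0)$, and let $G_s$ be its open $\varrho$-neighborhood. The domains $G_s$ are convex, have $C^1$ boundaries and increase continuously with $s$. Also $G_0\subset G$, and $\ell(G_s)=\ell(G_0)$ for $\ell\in\Lambda$.

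Suppose that the solution has been continued from $G_0$ to $G_s$. It agrees with the given one on the convex set $G\cap G_s$. Its polar set contains no piece of a special line, since every special line meeting $G_s$ does so in a connected set which meets $G_0$.

Let $Q$ be a boundary point of $G_s$. If the complex tangent at $Q$ is non-special, the solution continues to $Q$ by Lemma \ref{bound}. Otherwise the outer conormal at $Q$ is $\re(\lambda\ell)$ with $\ell\in\Lambda$, $\lambda\neq0$. The point of $A_s$ nearest to $Q$ maximizes $\re(\lambda\ell)$ on $A_s$. Since $\ell(P_s)$ is interior to $\ell(A)$, this point lies in $A$. Hence $Q\in G$, where the solution is given.

So the solution continues to a small ball around each boundary point of $G_s$. These continuations agree, because a nonempty intersection of two such balls is convex and meets $G_s$. Thus the set of $s$ for which continuation to $G_s$ is possible is open in $[0,1]$. It is closed since $G_s=\bigcup_{s'<s}G_{s'}$ for $s>0$. We reach the convex domain $G_1\subset\widehat G$, which contains $P$ and $B$. The domains obtained for different $P$ have convex intersections containing $B$, so together they carry one solution over $\widehat G$.

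Finally, if $P$ is a boundary point of $\widehat G$, then $\ell(P)\notin\ell(G)$ for some characteristic $\ell$. Lemma \ref{first}(b) with $f=\sqrt{\ell-\ell(P)}$ gives a solution holomorphic in $\widehat G\times\C$ and branching at $P$. Part I is proved.

\medskip
{\bf The Linear Problem at the Poles}. We turn to part III. Choose coordinates in which the tangent at $P$ is $x=\mathrm{const}$. As in Lemma \ref{bound}, take a disc (\ref{discs}) in the half-neighborhood $\re h>0$ and move the origin to its center. The disc has no poles, so $\sigma=1$. Put $t=0$. Given $\psi,\psi^*$ in the half-neighborhood, define $\psi_0=\psi$, $\psi_0^*=\psi^*$ and
\begin{equation}\label{psix}
\psi_{j+1}=\partial_x\psi_j-F_{j0}\psi,\qquad \psi^*_{i+1}=-\partial_x\psi^*_i+\psi^*F_{0i}.
\end{equation}
Then
\begin{equation}\label{psiy}
a\psi_{j+1}=\partial_y\psi_j-F_{j0}a\psi,\qquad \psi^*_{i+1}a=-\partial_y\psi^*_i+\psi^*aF_{0i}.
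\end{equation}
For $i=j=0$ these are the two linear equations, since $V=[F_{00},a]$. The general case follows by induction from (\ref{Fx}), (\ref{Fy}).

Use the norms of Step 2 on the slice $t=0$. By (\ref{psiy}), (\ref{cauchy}) and (\ref{Fest}),
$$
\|\psi_j\|_j\leq C_4\,j\,\|\psi_{j-1}\|_{j-1}+C(C_3j)^j .
$$
Hence $\|\psi_j\|_j\leq C(C_5j)^j$, and the same holds for $\psi_j^*$. So the series
$$
f(\xi)=\sum_j\psi_j(0,0)\frac{\xi^j}{j!},\qquad g(\eta)=\sum_i\psi_i^*(0,0)\frac{(-\eta)^i}{i!}
$$
converge in the disc of radius $r/(eC_5)$. As $C_5$ depends only on $a,b,m$, we may assume that $r'/r$ and $c$ were chosen so small that they converge in the disc of radius $r'$.

The functions $\tilde f=(1-\mathcal K)^{-1}f$, $\tilde g=g(1-\mathcal K)^{-1}$ and $\Phi=\sum_l\int_0^{s_l}g_l\tilde f_l\,d\xi$ are meromorphic with denominator $\tau$. Differentiation with respect to the endpoints gives
$$
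d\tilde f_\mu(\xi)=\sum_lR_{\mu l}(\xi,s_l)\tilde f_l(s_l)\,ds_l,\qquad
d\tilde g_\nu(\eta)=\sum_l\tilde g_l(s_l)R_{l\nu}(s_l,\eta)\,ds_l,
$$
$$
d\Phi=\sum_l\tilde g_l(s_l)\tilde f_l(s_l)\,ds_l .
$$
By (\ref{psix}), (\ref{psiy}) the formal series $\sum_j\psi_{j,\mu}(\xi-s_\mu)^j/j!$ and $\sum_i\psi^*_{i,\nu}(s_\nu-\eta)^i/i!$ satisfy the first two equations, with the same values at $x=y=0$. By formal uniqueness $\psi_\mu=\tilde f_\mu(s_\mu)$ and $\psi^*_\nu=\tilde g_\nu(s_\nu)$, where $\mu,\nu$ number the components. So $\psi,\psi^*$ are meromorphic at $P$, and $\psi^*(dx+a\,dy)\psi=d\Phi$.

It remains to approximate $U=\tau V$ and $\tau$. Replace $K$ by its Taylor polynomial of degree less than $n$ in each variable. The corresponding $\tau_n$ and $\tau_nR_n$ are polynomials, and by Fredholm's series they converge locally uniformly to $\tau$ and $\tau R$. Define new functions $F_{ji}$ by expanding $R_n$ as in (\ref{gen}). They vanish for $i\geq n$ or $j\geq n$, and by (\ref{BK}) they satisfy (\ref{Fx}), (\ref{Fy}).

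Put $W_n=1+\sum_iF_{0i}\partial^{-i-1}$ and $U_n=\tau_n[F_{00},a]$. The case $j=0$ of (\ref{Fx}), (\ref{Fy}) gives (\ref{dress}), that is, $W_nL_0W_n^{-1}=L_0-U_n/\tau_n$. Equation (\ref{Fx}) shows by induction that $\partial^j+\sum_iF_{ji}\partial^{-i-1}\in\mathcal DW_n$. For $j=n$ this says that $\partial^nW_n^{-1}$ is a differential operator. So is $W_n\partial^n$. Hence the operators $W_ne_{\mu\mu}\partial^jW_n^{-1}$ are differential for all $\mu$ and all $j\geq2n$. They generate a rank one commutative ring and commute with $L_0-U_n/\tau_n$. The Theorem is proved. \qed

\medskip
{\bf Example} (Davey--Stewartson equation). Let $N=m=2$, $a=b=\diag(1,-1)$ and
$$
B_1=V=\begin{pmatrix}0&u\\ v&0\end{pmatrix},\qquad B_2=\tfrac12(V_x+aV_y)+\diag(\phi_1,\phi_2).
$$
The diagonal part of $[L,M]=0$ is
$$
2(\partial_x-\partial_y)\phi_1=(\partial_x+\partial_y)(uv),\qquad
2(\partial_x+\partial_y)\phi_2=-(\partial_x-\partial_y)(uv).
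$$
With $\phi=\phi_1-\phi_2$ the whole system becomes
$$
u_t=\tfrac12(u_{xx}+u_{yy})+\phi u,\qquad -v_t=\tfrac12(v_{xx}+v_{yy})+\phi v,
$$
$$
\phi_{xx}-\phi_{yy}=(uv)_{xx}+(uv)_{yy}.
$$
Conversely, $\phi_1,\phi_2$ are recovered from holomorphic $u,v,\phi$ by a quadrature. The real forms of this system include DS-I and DS-II, focusing and defocusing. The characteristic forms are $x\pm y$ and $x\pm iy$. For instance, every solution holomorphic over the unit ball is meromorphic over the domain $|x\pm y|<\sqrt2$, $|x\pm iy|<\sqrt2$. Poles do appear: the solution $u=v=i/x$, $\phi=-1/x^2$ is holomorphic over the half-space $\re x>0$, whose hull is $\C^2$.

For general $N,m$, let the $\beta_\mu$ be distinct and let a local solution be independent of $x$. Then $G$ is the product of $\C$ and a disc, the form $y$ is non-characteristic, and $\widehat G=\C^2$. In this case part I reduces to the continuation theorem of \cite{D1}.

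\medskip
{\bf Problem}. Prove the analogue of part I for $m=1$, that is, for the $N$-wave system. There the hull must be taken in all three variables, and our proof, which shrinks the time interval freely, does not apply. We also do not know whether every s-meromorphic operator $L$, given without $M$, has the approximation property of part III.

\medskip
{\bf Two-Dimensional Schr\"odinger Operator}. Put $z_1=x+y$, $z_2=x-y$, $\partial_j=\partial/\partial z_j$ and
$$
H=\partial_1\partial_2+u,\qquad \mathcal A=\partial_1^3+\partial_2^3+3v_1\partial_1+3v_2\partial_2 .
$$
The Novikov--Veselov equation \cite{VN}
$$
u_t=\partial_1^3u+\partial_2^3u+3\partial_1(uv_1)+3\partial_2(uv_2),\qquad
\partial_2v_1=\partial_1u,\quad \partial_1v_2=\partial_2u
$$
means that $[\partial_t-\mathcal A,H]=3(\partial_1v_1+\partial_2v_2)H$. So $\partial_t-\mathcal A$ preserves the kernel of $H$. For $\psi=(\varphi,\partial_2\varphi)^T$ the equation $H\varphi=0$ becomes $L\psi=0$ with
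$$
a=\diag(1,-1),\qquad V=-2\begin{pmatrix}0&1\\ u&0\end{pmatrix}.
$$
On this kernel $(\partial_1^3+\partial_2^3)\varphi=\partial_x^3\varphi+3\partial_x(u\varphi)$. Hence $\partial_t-\mathcal A$ acts on $\psi$ as $M=\partial_t-\partial_x^3-B_2\partial_x-B_3$. The entries of $B_2,B_3$ are differential polynomials in $u,v_1,v_2$, and they include $3(u+v_1)$ and $3(v_2-v_1)$. So the Theorem applies to $u,v_1,v_2$. There are five characteristic forms: $z_1$, $z_2$ and $z_1-\epsilon z_2$ with $\epsilon^3=1$.

Thus the Novikov--Veselov equation has the Painlev\'e property, and its holomorphic solutions over a convex domain continue meromorphically to the hull defined by these forms. The zero energy solutions of $H\varphi=0$ are meromorphic at the smooth non-characteristic points of the polar curve. The hull is exact for this equation too, since for arbitrary $f,g$ it has the solutions $(u,v_1,v_2)=(0,f(z_1),g(z_2))$ and $(u,v_1,v_2)=(\epsilon,-1,-\epsilon^2)f(z_1-\epsilon z_2)$.

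\medskip
{\bf Abstract:}

We prove the Painlev\'e property for the (2+1)-dimensional Zakharov--Shabat systems formed by a first order matrix operator and an operator of any order $m\geq2$, with constant diagonal leading coefficients. They include the Davey--Stewartson and Novikov--Veselov equations. Every holomorphic solution over a convex domain continues meromorphically to its {\bf characteristic hull}, and this domain is exact. At smooth non-characteristic points of the polar curve the two-dimensional Lax operator is {\bf s-meromorphic}, products of its solutions with adjoint solutions have no residues, and the potential is a limit of algebraic rank one potentials.

\end{document}
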